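\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Homotopy groups of leaves of logarithmic foliations\\ via a gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rodr\'iguez-Guzm\'an's theorem comparing the homotopy groups of a generic leaf of a logarithmic foliation with those of the complement of its polar divisor. Discs in general position are carried into the leaf by a single gradient flow on a covering space.
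\end{abstract}

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n+1$, and let $\omega$ be a closed logarithmic 1-form on $X$ with polar divisor $D$. The equation $\omega=0$ defines a logarithmic foliation $\F$, whose leaves in $X-D$ are immersed hypersurfaces, usually not algebraic.

For projective manifolds, the Lefschetz theorem shows that smooth hypersurfaces of $\PP^{n+1}$ are simply connected when $n>1$, and that a general hyperplane section preserves the homotopy groups of low degree. Cerveau \cite[Section 2.10]{Cerveau} asked when the leaves of $\F$ behave in the same way. Rodr\'iguez-Guzm\'an \cite{RG} answered with the two theorems below. The first is his main result. Generic leaves are described in Definition \ref{def:generic}.

\begin{THM}\label{thm:main}
Suppose that $n>1$ and that $D$ is ample with simple normal crossings. Let $\LL$ be a generic leaf of $\F$. The inclusion $i:\LL\hookrightarrow X-D$ maps $\pi_1(\LL)$ isomorphically onto
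\[
G=\Big\{[\gamma]\in\pi_1(X-D)\ \Big|\ \int_\gamma\omega=0\Big\}.
\]
The map $i_*:\pi_l(\LL)\to\pi_l(X-D)$ is bijective for $1<l<n$ and surjective for $l=n$.
\end{THM}

\begin{THM}\label{thm:section}
Suppose that $X=\PP^{n+1}$, $n\ge1$, and that $D$ has simple normal crossings. Let $H$ be a hyperplane on which $D$ cuts a reduced simple normal crossing divisor. If $\LL$ and $\LL\cap H$ are generic leaves of $\F$ and $\F|_H$, then $\pi_l(\LL\cap H)\to\pi_l(\LL)$ is bijective for $l<n-1$ and surjective for $l=n-1$.
\end{THM}

Both theorems rest on the connectivity of the fibres of a primitive $g$ of $\omega$ on a covering space (Theorem \ref{thm:LS}). The function $g$ is not proper, and its critical values may be dense in $\C$. The proof in \cite{RG} follows Simpson's treatment of holomorphic forms \cite{Simpson}. It uses Milnor's fibration and bouquet theorems at the critical points, trivializes $g$ over small discs outside the Milnor tubes, and joins these pieces by excision and an induction over a covering of $\C$.

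We need none of these steps. We perturb $|g-c|$ so that its critical points off the fibre $g^{-1}(c)$ have index $n+1$. A disc of dimension at most $n$ in general position then misses all their stable manifolds, and flows down to the fibre. The only obstacle is that trajectories might escape to infinity, and the elementary length estimate of Lemma \ref{lem:flow} rules this out. The same argument covers singular fibres.

The use of such a Morse function goes back to Bott \cite{Bott}. Dimca, Papadima and Suciu \cite[Section 4]{DPS} apply it to a proper primitive with nondegenerate critical points. Liu, Maxim and Wang \cite{LMW} and Maxim, Rodriguez and Wang \cite{MRW} replace properness by the Palais--Smale condition. That condition is not available here, since infinitely many critical points may lie between two levels of $|g-c|$. The pushing of discs along a gradient flow on an open manifold appears in the work of Mart\'inez Torres, del Pino and Presas \cite{MPP}. Flows are also used by Zhou \cite{Zhou} and Liu \cite{Liu} to prove 1-connectedness in noncompact versions of Simpson's theorem. Our perturbation is the usual morsification, used for 1-forms in \cite{LP}, and the uniform separation of the critical points is already basic in \cite{Simpson}. What we add is that this separation confines the trajectories, so that Bott's method applies directly.

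\section{Generic leaves of logarithmic foliations}

Write $M=X-D$, and assume from now on that $D$ has simple normal crossings. Near a point of $D$ there are coordinates $y_0,\dots,y_n$ in which $D=\{y_0\cdots y_k=0\}$ and
\[
\omega=\omega_0+\sum_{j=0}^k\lambda_j\frac{dy_j}{y_j},
\]
with $\omega_0$ holomorphic and $\lambda_j\in\C^*$. Thus $\omega$ is a section of the vector bundle $\Omega^1_X(\log D)$, which has the local frame
\begin{equation}\label{eq:frame}
\frac{dy_0}{y_0},\dots,\frac{dy_k}{y_k},\ dy_{k+1},\dots,dy_n
\end{equation}
and equals the cotangent bundle over $M$. Let $Z\subset X$ be the zero set of this section.

\begin{lemma}\label{lem:zeros}
The set $Z$ does not meet $D$. If $D$ is ample, then $Z$ is finite.
\end{lemma}

\begin{proof}
Along $\{y_j=0\}$, $j\le k$, the coefficient of $dy_j/y_j$ in $\omega$ is $\lambda_j\neq0$. So $Z$ is a compact analytic subset of $M$. If $D$ is ample, then $M$ is affine, and such a subset is finite.
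\end{proof}

A connected covering $\rho:Y\to M$ is called \emph{$\omega$-exact} if $\rho^*\omega=dg$ for a holomorphic function $g:Y\to\C$. This means that $\rho_*\pi_1(Y)\subset G$.

Let $\Delta^l$ be the closed $l$-dimensional disc. A pair $(A,A')$ is \emph{$n$-connected} if, for $0\le l\le n$, every map $(\Delta^l,\partial\Delta^l)\to(A,A')$ is homotopic relative to $\partial\Delta^l$ to a map into $A'$. Equivalently, $\pi_l(A')\to\pi_l(A)$ is bijective for $l<n$ and surjective for $l=n$, at every base point.

\begin{theorem}[Lefschetz--Simpson theorem]\label{thm:LS}
Suppose that $Z$ is finite. For every $\omega$-exact covering $\rho:Y\to M$, with primitive $g$, and every $c\in\C$, the pair $(Y,g^{-1}(c))$ is $n$-connected.
\end{theorem}

For ample $D$ this is \cite[Theorem 2.2]{RG}. We prove it in Section \ref{sec:LS}, using of $X$ only that it is a compact connected complex manifold. First we deduce the two theorems of the introduction.

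\begin{definition}[\cite{RG}]\label{def:generic}
A leaf $\LL\subset M$ is \emph{generic} if the constant value of $g$ on some component of $\rho^{-1}(\LL)$ is a regular value of $g$.
\end{definition}

Every $\omega$-exact covering factors through the one with $\rho_*\pi_1(Y)=G$, and the primitives agree up to a constant. So the definition does not depend on the covering. Leaves always carry their manifold topology.

\begin{proposition}\label{prop:leaf}
Let $n\ge1$, let $Z$ be finite, and let $\rho:Y\to M$ be the covering with $\rho_*\pi_1(Y)=G$. For each generic leaf $\LL$ there is a regular value $c$ of $g$ such that $\rho$ maps $g^{-1}(c)$ biholomorphically onto $\LL$.
\end{proposition}

\begin{proof}
Let $c$ be the regular value given by the definition. The fibre $g^{-1}(c)$ is smooth, and it is connected by Theorem \ref{thm:LS}. Hence it is a leaf of $\rho^*\F$, and it covers $\LL$. Suppose that $y,y'\in g^{-1}(c)$ have the same image. A path from $y$ to $y'$ projects to a loop on which $\omega$ has integral $g(y')-g(y)=0$. This loop belongs to $G$, so its lift is closed and $y=y'$.
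\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:zeros} and Proposition \ref{prop:leaf}, we may identify $i$ with the composition
\[
g^{-1}(c)\hookrightarrow Y\xrightarrow{\ \rho\ }M.
\]
By Theorem \ref{thm:LS}, the first map is bijective on $\pi_l$ for $l<n$, which includes $l=1$, and surjective on $\pi_n$. The second maps $\pi_1(Y)$ isomorphically onto $G$ and is bijective on $\pi_l$ for $l>1$.
\end{proof}

Theorem \ref{thm:section} requires one more fact, which is not used for Theorem \ref{thm:main}. For a general hyperplane it is contained in the theorem of Hamm and L\^e \cite{HL}. We prove it in the form needed at the end of Section \ref{sec:LS}.

\begin{lemma}\label{lem:zariski}
If $D$ and $H$ are as in Theorem \ref{thm:section} and $n\ge2$, then the pair $(\PP^{n+1}-D,\,H-D)$ is $(n-1)$-connected.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:section}]
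For $n=1$ the claim is only that the nonempty set $\LL\cap H$ meets every component of the connected set $\LL$. Let $n\ge2$. Take $Y$ and $F=g^{-1}(c)$ as in Proposition \ref{prop:leaf}, and put $Y_H=\rho^{-1}(H-D)$ and $F_H=F\cap Y_H$. Then $\rho$ identifies $(F,F_H)$ with $(\LL,\LL\cap H)$.

By Lemma \ref{lem:zariski}, the pair $(Y,Y_H)$ is $(n-1)$-connected. In particular $Y_H$ is connected, so it is an $\omega|_H$-exact covering of $H-D$. Lemma \ref{lem:zeros} and Theorem \ref{thm:LS}, applied to $H$, show that $(Y_H,F_H)$ is $(n-1)$-connected. Hence $\pi_l(F_H)\to\pi_l(Y)$ is bijective for $l<n-1$ and surjective for $l=n-1$. This map factors through $\pi_l(F)\to\pi_l(Y)$, which is bijective for $l\le n-1$.
\end{proof}

\section{Lefschetz--Simpson Theorem}\label{sec:LS}

We obtain Theorem \ref{thm:LS} from a statement about holomorphic functions. Here $|dg|$ is the norm of the complex linear map $dg:T_yY\to\C$.

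\begin{proposition}\label{prop:criterion}
Let $Y$ be a connected complex manifold of dimension $m\ge1$ with a complete Hermitian metric. Let $g:Y\to\C$ be holomorphic, with critical set $\Sigma$. Suppose that there are $r,\kappa>0$ such that
\begin{itemize}
\item[(a)] distinct points of $\Sigma$ are at distance at least $4r$;
\item[(b)] $|dg|\ge\kappa$ outside the union $B$ of the closed balls of radius $r$ centred at the points of $\Sigma$.
\end{itemize}
Then $(Y,g^{-1}(c))$ is $(m-1)$-connected for every $c\in\C$.
\end{proposition}

We may take $c=0$, and we write $F=g^{-1}(0)$. The proof uses three textbook facts.
\begin{itemize}
\item[(i)] \emph{Stable manifolds.} The points whose descending gradient trajectory converges to a given nondegenerate critical point of index $m$ form a countable union of submanifolds of real codimension $m$ \cite[Chapter 2]{PdM}.
\item[(ii)] \emph{General position.} Let $S\subset Y$ be a countable union of submanifolds of real codimension greater than $l$. A map $\Delta^l\to Y$ whose boundary values avoid $S$ is homotopic, relative to $\partial\Delta^l$, to a map avoiding $S$. (Make it smooth and transverse to these submanifolds on the open disc, by perturbations that tend to zero at the boundary \cite[Chapters 2 and 3]{Hirsch}.)
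\item[(iii)] \emph{Neighbourhoods.} Some open neighbourhood $N$ of $F$ deformation retracts onto $F$, keeping $F$ fixed. For a regular fibre, which is all that Theorem \ref{thm:main} needs, take a tubular neighbourhood. In general, $Y$ has a triangulation in which the closed analytic set $F$ is a subcomplex \cite{Loj}.
\end{itemize}

\subsection*{A Morse function}

On $Y-F$ we have $d|g|=\re(\bar g\,dg)/|g|$. Since $dg$ is complex linear, this gives
\begin{equation}\label{eq:norm}
\big|\nabla|g|\big|=|dg|.
\end{equation}

\begin{lemma}\label{lem:morse}
There is a function $f:Y\to[0,\infty)$, with $f^2$ smooth and $f^{-1}(0)=F$, which equals $|g|$ outside $B$ and whose critical points in $Y-F$ are nondegenerate of index $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, the critical points of $|g|$ in $Y-F$ are the points $p\in\Sigma-F$. We modify $|g|$ near each of them separately, as (a) allows. Choose a coordinate ball $(U,z)$ around $p$, disjoint from $F$ and contained in the ball of radius $r$ about $p$. Write $g=e^h$ on $U$. Let $\chi$ be a smooth function with compact support in $U$, equal to $1$ on an open neighbourhood $U'$ of $p$. On $U$ put
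\[
f=|g|\,\exp\big(\chi\re(a\cdot z)\big),
\]
where $-a\in\C^m$ is a small regular value of $\partial h/\partial z:U\to\C^m$, given by Sard's theorem.

The function $|g|$ has no critical point in $U-U'$, and $\operatorname{supp}\chi-U'$ is compact. So $f$ has none in $U-U'$ if $a$ is small. On $U'$ we have $\log f=\re(h+a\cdot z)$, and the critical points of $h+a\cdot z$ are nondegenerate by the choice of $a$. The real part of a nondegenerate complex quadratic form on $\C^m$ has signature $(m,m)$, which gives the index.
\end{proof}

\subsection*{Confinement of the trajectories}

Let $\varphi_t$ be the flow of $-\nabla(f^2)$. It fixes every point of $F$, since $f^2$ is minimal there.

\begin{lemma}\label{lem:flow}
The flow $\varphi_t$ is defined for all $t\ge0$, and
\[
\dist\big(y,\varphi_t(y)\big)\le 2r+\frac{2f(y)}{\kappa}\qquad(y\in Y,\ t\ge0).
\]
\end{lemma}

\begin{proof}
Let $y\notin F$, and let $\gamma$ be its trajectory over an interval $[0,t]$ on which it is defined. Along $\gamma$ the function $f$ decreases at the rate $|\nabla f|$ per unit of length. Outside $B$ this rate is at least $\kappa$, by (b) and \eqref{eq:norm}. So the part of $\gamma$ outside $B$ has length $\ell\le f(y)/\kappa$.

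By (a), passing from one ball of $B$ to another takes length at least $2r$ outside $B$. Hence $\gamma$ meets at most $1+\ell/(2r)$ balls. Shorten $\gamma$ by crossing each ball only once, from the first point to the last point of the path in that ball. Each crossing takes length at most $2r$, so
\[
\dist\big(y,\varphi_t(y)\big)\le\ell+2r\Big(1+\frac{\ell}{2r}\Big)=2r+2\ell.
\]
The metric is complete, so closed bounded sets are compact, and the trajectory continues for all $t\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:criterion}]
Let $S$ be the set of points whose trajectory converges to a critical point of $f$ in $Y-F$. These critical points are isolated, hence countably many. By (i) and Lemma \ref{lem:morse}, $S$ is a countable union of submanifolds of real codimension $m$. It is disjoint from $F$.

We claim that $f(\varphi_t(y))\to0$ for $y\notin S$. By Lemma \ref{lem:flow}, the trajectory of $y$ stays in a compact set. Its limit set is therefore nonempty and connected and, as for any gradient flow, consists of critical points of $f^2$ at the level $\lim f^2(\varphi_t(y))$. If this level were positive, the limit set would be a single point of $Y-F$, and $y$ would lie in $S$.

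Now let $u:(\Delta^l,\partial\Delta^l)\to(Y,F)$ with $0\le l<m$. By (ii) we may assume that $u$ avoids $S$. The maps $u_t=\varphi_t\circ u$ form a homotopy relative to $\partial\Delta^l$. By Lemma \ref{lem:flow}, they all take values in one compact set $K$. The continuous functions $f\circ u_t$ decrease pointwise to $0$ on $\Delta^l$, and hence uniformly, by Dini's theorem. With $N$ as in (iii), $f$ has a positive lower bound on the compact set $K-N$. So $u_t(\Delta^l)\subset N$ for large $t$, and the deformation of $N$ onto $F$ completes the homotopy.
\end{proof}

\subsection*{The proof of Theorem \ref{thm:LS}}

\begin{proof}
Choose a Hermitian metric on the vector bundle $\Omega^1_X(\log D)$ over $X$. It induces a Hermitian metric on $M$, which we call a \emph{logarithmic metric}. By \eqref{eq:frame}, near a point of $D$ it is comparable to
\[
\sum_{j\le k}\frac{|dy_j|^2}{|y_j|^2}+\sum_{j>k}|dy_j|^2 .
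\]
Thus a path tending to $D$ has infinite length. Since $X$ is compact, the metric is complete, and so is its pull-back to $Y$.

The set $Z$ is finite and lies in $M$. Choose $r>0$ so that its points are at least $4r$ apart and the ball of radius $4r$ about each of them lies in a simply connected open subset of $M$. The critical set of $g$ is $\Sigma=\rho^{-1}(Z)$. A path of length less than $4r$ between points of $\Sigma$ projects to a null-homotopic loop, so it is closed. This proves (a).

The function $|\omega|$ is continuous on the compact manifold $X$ and vanishes only on $Z$. It is therefore at least some $\kappa>0$ outside the open balls of radius $r$ about $Z$. Since $\dist(y,\Sigma)=\dist(\rho(y),Z)$ by path lifting, this proves (b). Now apply Proposition \ref{prop:criterion} with $m=n+1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection*{Hyperplane sections}

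\begin{proof}[\bf Proof of Lemma \ref{lem:zariski}]
Suppose first that $H$ is transverse to $D$, that is, to every intersection of components of $D$. We show that $(M,H-D)$ is then $n$-connected, for any $n\ge1$. Let $P$ be a reduced equation of $D$, of degree $e$. The affine manifold $V=\{P=1\}\subset\C^{n+2}$ is a finite connected covering of $M$. Give it the pull-back of a logarithmic metric, and let $g:V\to\C$ be the restriction of a linear form defining $H$.

Near a point of $D$, let $p$ and $h$ be the dehomogenizations of $P$ and of this linear form. Then $g=hp^{-1/e}$ and
\[
dg=p^{-1/e}\Big(dh-\frac{h}{e}\,\frac{dp}{p}\Big).
\]
The form in parentheses is a local section of $\Omega^1_{\PP^{n+1}}(\log D)$ with no zero on $D$. Indeed, where $h\ne0$ it has a nonzero residue. Where $h=0$ it equals $dh$, and by transversality $h$ can be taken as one of the coordinates $y_{k+1},\dots,y_n$. Therefore $|dg|\to\infty$ at infinity in $V$. The critical set of $g$ is thus compact, hence finite, and (a) and (b) hold for small $r$ and $\kappa$. By Proposition \ref{prop:criterion}, $(V,g^{-1}(0))$ is $n$-connected. Lifting discs to $V$ gives the same for $(M,H-D)$.

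Suppose now that $H$ is not transverse to $D$ at some point. Since $H\cap D$ is reduced with normal crossings, the local equations of the components of $D$ through that point restrict on $H$, up to units, to products of disjoint sets of coordinates. As transversality fails, one of these products has at least two factors. So $H$ is tangent to a component of $D$ along a set of dimension $n-2$. A smooth hypersurface of degree at least $2$ has a finite Gauss map, so $n=2$.

In this case $H\cap D$ is a reduced curve, so $H$ contains a line $\Lambda$ transverse to $D$. By Bertini's theorem, a general plane $H'\supset\Lambda$ is transverse to $D$. The first part, applied to $H'\subset\PP^3$ and to $\Lambda\subset H'$, shows that $\pi_1(\Lambda-D)\to\pi_1(M)$ is onto. This map factors through the fundamental group of the connected space $H-D$. Hence $(M,H-D)$ is $1$-connected.
\end{proof}

\end{document}
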